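# Rich Communication from a Trace Inequality: A Short Proof of the Welfare Guarantee for Algorithmic Cheap Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvano, Possnig and Tolvanen (2026) study a Q-learning sender who advises a best-responding receiver. Their main theorem gives, for aligned preferences and $K$ states, a tight lower bound of $1-O(1/K)$ on the normalized welfare of any limit of learning. We give a self-contained proof in which the stability analysis is the computation of one trace. It covers odd and even $K$ and shows that the bound is at least $1-1/K$. It also corrects the description of the worst learnable policy, and identifies five small grids on which the theorem needs an arbitrarily small error term.

## 1. Introduction

An algorithm sees a state and sends a message. A decision maker with the same preferences interprets the message and acts, and the algorithm revises its estimate of what that message is worth in that state. The game has many equilibria, some of which convey nothing.

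*Why can learning settle only on the informative ones?*

Calvano, Possnig and Tolvanen (2026), henceforth CPT, answer with a tight welfare guarantee, their Theorem 3. Their proof derives a differential equation for policies, constructs approximate eigenvectors of a $K^2\times K^2$ Jacobian, differentiates a fixed-point equation twice, and compares extremal partitions. It relies on outside theorems about attractors and unstable points of stochastic approximation.

We show that three short steps give the lower bound.

1. At a limit of learning, the Jacobian of the mean update has nonpositive trace. Its diagonal then shows that the sender can hardly randomize.
2. Bayes' rule turns this fact into a formula for the receiver's actions. The formula forces a partition into intervals whose sizes grow by at most two at each step away from the center.
3. A telescoping sum bounds the welfare loss of such a partition by $1/K$.

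An averaging argument shows that the worst such partition is learned with positive probability. We prove the stochastic approximation facts that we use, assuming only standard martingale theory.

The argument also yields two corrections. CPT's Theorem 2 says that adjacent pools differ in size by at most one, but under their assumptions an outward increase of two is stable. This changes the value of the tight bound, though not its order. Second, their Theorem 3 needs an error term when $K\in\{2,3,5,6,11\}$. For every other $K\ge2$ we prove it as stated.

## 2. Related Literature

The game is a discrete version of Crawford and Sobel (1982). Condorelli and Furlan (2023) simulate it with learners on both sides. The only earlier proof of the guarantee that we know is CPT's, and we keep three of their ideas. Unused messages induce the prior mean, the payoff map contracts near a learnable partition, and a restriction on adjacent pool sizes controls welfare.

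Interval languages are the one-dimensional case of the Voronoi languages of Jäger, Metzger and Riedel (2011). The instability of duplicate messages resembles the splitting of clusters in Rose, Gurewitz and Fox (1990). Excluding mixed play by a divergence or a trace is a familiar device in game dynamics; see Flokas et al. (2020) and So and Ma (2025). Here we use the trace quantitatively, to show that mixing matters less than exploration.

Nonconvergence to unstable points goes back to Pemantle (1990) and Brandière and Duflo (1996), with corrections and extensions by Raimond and Tarrès (2023). Barakat et al. (2020) treat time-dependent drifts. We prove our own version because the model assumes only finite noise variance and no rate for the decay of exploration. The series along an unstable direction follows Brandière and Duflo. The bound on its remainder is of Lyapunov–Perron type; compare Qiu et al. (2026). Subtracting two runs near a saddle is an idea used by Jin et al. (2017), whose runs are coupled where ours are independent.

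## 3. The Model

There are $K\ge2$ equally likely states and $K$ messages. We center CPT's grid and give it unit spacing, so that the states are
$$x\in\{-h,-h+1,\dots,h\},\qquad h=(K-1)/2 .$$
This multiplies payoffs, Q-values, noise and temperature by $(K-1)^2$ and leaves policies unchanged. If the receiver takes action $y$, both players get $-(x-y)^2$.

A policy $\mu$ gives the probability $\mu(x,m)$ of message $m$ in state $x$. Its loss and its normalized welfare, CPT's measure, are
$$\Lambda(\mu)=\min_{y\in[-h,h]^K}\sum_{x,m}\mu(x,m)(x-y_m)^2,\qquad U(\mu)=1-\frac{12\,\Lambda(\mu)}{K^3-K}.$$
Both are continuous. Distances between policies, and between payoff tables, are in the maximum norm. Equilibrium means perfect Bayesian equilibrium.

### 3.1 The Learning Sender

In period $t$ the sender holds a table $Q_t$, observes a fresh state $x_t$, and draws $m_t$ from $\bar\mu_t(x_t,\cdot)$, where
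$$\mu_t(x,m)=\frac{e^{Q_t(x,m)/\tau_t}}{\sum_{m'}e^{Q_t(x,m')/\tau_t}},\qquad \bar\mu_t=(1-\varepsilon_t)\mu_t+\frac{\varepsilon_t}{K}.$$
The receiver answers $m$ with the posterior mean $y_{t,m}$ under $\bar\mu_t$. Put $u_t(x,m)=-(x-y_{t,m})^2$. Only the visited entry $i=(x_t,m_t)$ is updated:
$$Q_{t+1}(i)=(1-\alpha_t)Q_t(i)+\alpha_t\big(u_t(i)+\eta_t\big).$$
The shocks $\eta_t$ are independent draws from a law with mean zero and variance $\sigma^2\in(0,\infty)$.

**Assumption.** The sequences $\alpha_t>0$, $\tau_t>0$ and $\varepsilon_t\in(0,1)$ are nonincreasing. Moreover $\sum\alpha_t=\infty$, $\sum\alpha_t^2<\infty$, $\tau_t\to\tau>0$ and $\varepsilon_t\to\varepsilon>0$.

As in CPT's Assumption Q, we consider $\varepsilon\to0$ with $\tau/\varepsilon^2\to0$. The symbols $o$ and $O$ refer to this limit with $K$ fixed, and $\kappa$ denotes a positive constant depending only on $K$. *For small parameters* means whenever $\varepsilon$ and $\tau/\varepsilon^2$ are below a threshold depending only on $K$ and on the tolerance $\zeta$ in the statement.

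This is the update rule of CPT's Section 3.1. Their appendix also mentions step sizes indexed by visit counts, which Appendix C covers for power-law schedules.

## 4. Preliminary Results

Write $\mu$, $\bar\mu$, $y$ and $u=u(Q)$ for the objects that a table $Q$ generates at the limiting parameters $(\tau,\varepsilon)$. The lower bound uses the dynamics only through the next result. All proofs are in Appendix A.

**Theorem 1.** *Let $\varepsilon\le1/4$. For every $Q_0$, almost surely, if $\mu_t$ converges then its limit $\mu$ and the receiver's response $y$ satisfy*
$$\frac{\mu(x,m')}{\mu(x,m)}=\exp\frac{(x-y_m)^2-(x-y_{m'})^2}{\tau},\tag{1}$$
$$\mu(x,m)\big(1-\mu(x,m)\big)\,|x-y_m|\le K\sqrt\tau\tag{2}$$
*for all $x,m,m'$.*

The reason for (2) is that raising $Q(x,m)$ pulls $y_m$ toward $x$, which raises the payoff of that same entry. Every such feedback is nonnegative, so they cannot cancel in the trace, and stability bounds each of them. Since $\sqrt\tau=o(\varepsilon)$, mixing moves the receiver's action by less than exploration does.

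## 5. No Bias

**Definition.** Let $n_0=1$ if $K$ is odd and $n_0=0$ if $K$ is even. A partition of the states into intervals, called pools, is *admissible* if:

- every pool consists of positive states, of negative states, or of the state $0$ alone;
- on each side of zero, the pool sizes $n_1,n_2,\dots$, listed outward, satisfy
$$-1\le n_{i+1}-n_i\le2\qquad(i\ge0).$$

A policy *implements* the partition if each pool other than $\{0\}$ sends one message of its own, and state $0$, if present, uses only the remaining messages. It is *canonical* if state $0$, if present, mixes uniformly over those messages.

The asymmetry comes from ties. When adjacent sizes differ by two, a boundary state of the larger pool is indifferent between the two pool means. Exploration pulls actions toward zero, and this keeps the state in place exactly when the larger pool is the outer one.

**Theorem 2.** *Let $\zeta>0$. For small parameters:*

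1. *For every $Q_0$, almost surely, if $\mu_t$ converges then its limit is within $\zeta$ of a policy that implements an admissible partition.*
2. *Every canonical policy of an admissible partition is part of an equilibrium. From an open set of tables $Q_0$, whose policies $\mu_0$ fill a nonempty open set, $\mu_t$ converges with positive probability to a point within $\zeta$ of it.*

A pool of size $n$ contributes $(n^3-n)/12$ to $\Lambda$. The lowest welfare of an admissible partition is therefore
$$\underline U_K=1-\nu(K),\qquad \nu(K)=\max_{\text{admissible}}\ \frac{\sum_{\text{pools}}(n^3-n)}{K^3-K}.$$

**Theorem 3 (the welfare guarantee).** *Let $K\ge2$ and $\zeta>0$. For small parameters:*

1. *For every $Q_0$, almost surely, $\mu_t\to\mu^*$ implies $U(\mu^*)\ge\underline U_K$ if $K\notin\{2,3,5,6,11\}$. For those five values it implies $U(\mu^*)\ge\underline U_K-\zeta$.*
2. *Some equilibrium policy $\underline\mu$ has $U(\underline\mu)=\underline U_K$. From a positive-measure set of initial policies, $\mu_t$ converges with positive probability to a point within $\zeta$ of $\underline\mu$.*
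3. *$\nu(K)\le1/K$, and $\nu(K)>0$ for $K\ge4$.*

Outside the five exceptions this contains CPT's Theorem 3. Some exception is unavoidable, because their statement requires an equilibrium with welfare in $(0,1)$, and none exists when $K=2$. Appendix B shows that the error term is needed in all five cases.

For $K=21$, the sizes $(5,3,2,1,2,3,5)$ are admissible and give welfare $149/154\approx0.968$, below the $0.980$ that CPT report. This does not conflict with their simulations, which have $\tau/\varepsilon^2=100$ in their units and so lie outside the regime of the theorem.

## 6. Conclusion

The welfare guarantee follows from the diagonal of the Jacobian and Bayes' rule. The condition $\tau/\varepsilon^2\to0$ makes exploration outweigh mixing, so exploration decides which ties survive. Like CPT's theorem, ours bounds welfare on convergent runs and makes no claim about the others.

## References

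- Barakat, A., P. Bianchi, W. Hachem and S. Schechtman (2020). Stochastic optimization with momentum: convergence, fluctuations, and traps avoidance. arXiv:2012.04002.
- Brandière, O. and M. Duflo (1996). Les algorithmes stochastiques contournent-ils les pièges ? *Ann. Inst. H. Poincaré Probab. Statist.* 32, 395–427.
- Burkholder, D. L. (1966). Martingale transforms. *Ann. Math. Statist.* 37, 1494–1504.
- Calvano, E., C. Possnig and J. Tolvanen (2026). The algorithmic advantage: how reinforcement learning generates rich communication. arXiv:2602.12035.
- Condorelli, D. and M. Furlan (2023). Cheap talking algorithms. arXiv:2310.07867.
- Crawford, V. and J. Sobel (1982). Strategic information transmission. *Econometrica* 50, 1431–1451.
- Flokas, L., E.-V. Vlatakis-Gkaragkounis, T. Lianeas, P. Mertikopoulos and G. Piliouras (2020). No-regret learning and mixed Nash equilibria: they do not mix. arXiv:2010.09514.
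- Jäger, G., L. Metzger and F. Riedel (2011). Voronoi languages. *Games Econ. Behav.* 73, 517–537.
- Jin, C., R. Ge, P. Netrapalli, S. Kakade and M. Jordan (2017). How to escape saddle points efficiently. *ICML*.
- Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. *Ann. Probab.* 18, 698–712.
- Qiu, J., B. Ma, A. Milzarek and J. Zhang (2026). Stochastic saddle avoidance beyond unit excitation and smoothness: a pathwise Lyapunov–Perron framework. arXiv:2608.03001.
- Raimond, O. and P. Tarrès (2023). Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes. arXiv:2311.02978.
- Rose, K., E. Gurewitz and G. Fox (1990). Statistical mechanics and phase transitions in clustering. *Phys. Rev. Lett.* 65, 945–948.
- So, G. and Y.-A. Ma (2025). Learnable mixed Nash equilibria are collectively rational. arXiv:2510.14907.

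## Appendix A. Proofs

Let $\mathcal F_t$ be the history before period $t$. We use martingale convergence, Doob's $L^2$ inequality and Lévy's zero–one law. We also use Burkholder's (1966) inequality: there is a universal $c>0$ such that every $L^2$-bounded martingale $M$ starting at zero satisfies
$$\|M_\infty\|_{3/2}\ge c\,\Big\|\Big(\sum_t|M_{t+1}-M_t|^2\Big)^{1/2}\Big\|_{3/2}.$$
It extends to complex martingales by taking real and imaginary parts.

### A.1 Proof of Theorem 1

Two lemmas handle the randomness. Neither uses the form of the payoffs. For an entry $i$, put
$$a_t(i)=\alpha_t\mathbf 1\{(x_t,m_t)=i\},\qquad \rho_T=\max_i\sup_{t\ge T}\Big|\sum_{s=T}^{t-1}a_s(i)\eta_s\Big|.$$
By martingale convergence $\rho_T\to0$ almost surely. By Doob's inequality,
$$\mathbb E[\rho_T^2\mid\mathcal F_T]\le4\sigma^2\sum_{t\ge T}\alpha_t^2.\tag{3}$$

**Lemma 1.** *If $\alpha_T\le1$ and $t\ge T$, then $Q_t(i)$ is within $2\rho_T$ of a convex combination of $Q_T(i),u_T(i),\dots,u_{t-1}(i)$. Almost surely,*
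$$\liminf u_t(i)\le\liminf Q_t(i)\le\limsup Q_t(i)\le\limsup u_t(i).$$

*Proof.* Drop $i$ and let $N_t=\sum_{s=T}^{t-1}a_s\eta_s$. The first claim follows by iterating
$$Q_{t+1}-N_{t+1}=(1-a_t)(Q_t-N_t)+a_t(u_t-N_t).$$
The series $\sum(a_t-\mathbb E[a_t\mid\mathcal F_t])$ converges and $\mathbb E[a_t\mid\mathcal F_t]\ge\alpha_t\varepsilon/K^2$, so $\sum a_t=\infty$. Hence the weight on $Q_T$ vanishes as $t\to\infty$. Letting $T\to\infty$ gives the second claim. ∎

**Lemma 2.** *Let $X_{t+1}=X_t+\alpha_t(F_t(X_t)+\xi_t)$ be a Markov chain in $\mathbb R^d$, with $F_t\to F$ in $C^1$ near a point $q$. Suppose $J=DF(q)$ has a left eigenvector $\ell$ with eigenvalue $\theta$, where $\operatorname{Re}\theta>0$. Suppose there are constants $c,C>0$ such that, whenever $X_t$ is near $q$,*
$$\mathbb E[\xi_t\mid\mathcal F_t]=0,\qquad \mathbb E[|\xi_t|^2\mid\mathcal F_t]\le C,\qquad \mathbb E[|\ell\xi_t|\mid\mathcal F_t]\ge c .$$
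*Then some open ball $B$ around $q$ has $\mathbb P(X_t\in B\text{ for all large }t)=0$.*

*Proof.* Fix $\lambda\in(0,\operatorname{Re}\theta)$ that is not the real part of an eigenvalue of $J$. Given a small $\delta>0$, choose $B$ so that the hypotheses hold on $B$ and $\|DF_t-J\|\le\delta$ there for large $t$. Below, $c$ and $C$ do not depend on $\delta$ or $T$.

Suppose the conclusion fails. By Lévy's law and the Markov property, there are arbitrarily large times $T$ and starting points at time $T$ from which the chain stays in $B$ with probability at least $1-\delta$. Run two independent copies $X,X'$ from such a point. The event $G$ that both stay in $B$ has $\mathbb P(G^c)\le2\delta$.

Let $\chi_t=\xi_t-\xi'_t$ if neither copy has left $B$ by time $t$, and $\chi_t=0$ otherwise. These are martingale differences with $\mathbb E|\chi_t|^2\le C$. Jensen's inequality, applied to $\xi_t'$, gives $\mathbb E|\ell\chi_t|\ge c$. On $G$ the difference $D_t=X_t-X'_t$ is bounded, and
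$$D_T=0,\qquad D_{t+1}=D_t+\alpha_t(JD_t+e_t+\chi_t),\qquad |e_t|\le\delta|D_t|.\tag{4}$$

*Step 1: the size of the noise.* For $z\in\{\lambda,\theta\}$ define
$$\Pi_t(z)=\prod_{s=T}^{t-1}(1+\alpha_sz),\qquad M_t(z)=\sum_{s=T}^{t-1}\frac{\alpha_s\chi_s}{\Pi_{s+1}(z)},$$
and let $M^*=\sup_t|M_t(\lambda)|$. For real $0\le r<r'$, telescoping the ratio $\Pi_s(r)/\Pi_s(r')$ gives
$$\sum_{s\ge T}\frac{\alpha_s\Pi_s(r)}{\Pi_{s+1}(r')}\le\frac1{r'-r}.\tag{5}$$
Let $T'$ be the first time with $\sum_{T\le s<T'}\alpha_s\ge1$, and put $v^2=\sum_{T\le s<T'}\alpha_s^2$. Since the steps are nonincreasing, $\alpha_{T'}\le v^2$. So (5) with $(r,r')=(0,\lambda)$ gives
$$\sum_{s\ge T}\frac{\alpha_s^2}{|\Pi_{s+1}(z)|^2}\le v^2+\frac{\alpha_{T'}}{\lambda}\le Cv^2 .$$
Also $|\Pi_{s+1}(\theta)|\le e^{2|\theta|}$ for $s<T'$. Doob's inequality gives the first bound below. Burkholder's inequality and convexity of the Euclidean norm give the second:
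$$\|M^*\|_2+\|\ell M_\infty(\theta)\|_2\le Cv,\qquad
\|\ell M_\infty(\theta)\|_{3/2}\ge c\Big(\sum_{T\le s<T'}\alpha_s^2\,(\mathbb E|\ell\chi_s|)^2\Big)^{1/2}\ge cv.\tag{6}$$

*Step 2: on $G$, we have $Z^*:=\sup_t|D_t|/\Pi_t(\lambda)\le CM^*$.* Put $Y_t=D_t/\Pi_t(\lambda)-M_t(\lambda)$ and $\gamma_t=\alpha_t/(1+\lambda\alpha_t)$. Then $Y$ is bounded, $Y_T=0$, and (4) becomes
$$Y_{t+1}=Y_t+\gamma_t\big((J-\lambda)Y_t+f_t\big),\qquad f_t=(J-\lambda)M_t(\lambda)+e_t/\Pi_t(\lambda).$$
Consider first a bounded scalar solution of $y_{t+1}=(1+\gamma_tb)y_t+\gamma_tg_t$ with $y_T=0$ and $|g_t|\le g$.

- If $\operatorname{Re}b<0$, then $|1+\gamma_tb|\le1-\gamma_t|\operatorname{Re}b|/2$ for large $T$. Induction gives $|y_t|\le2g/|\operatorname{Re}b|$.
- If $\operatorname{Re}b>0$, any excess of $|y_t|$ over $g/\operatorname{Re}b$ grows by a factor of at least $1+\gamma_t\operatorname{Re}b$ at each step. Boundedness excludes such an excess.

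Put $J-\lambda$ in triangular form over $\mathbb C$ and apply these bounds one coordinate at a time. This gives $\sup|Y_t|\le C\sup|f_t|$, so $Z^*\le C(M^*+\delta Z^*)$. Since $Z^*<\infty$, the claim follows for small $\delta$.

*Step 3: the contradiction.* Applying $\ell$ to (4) gives
$$\frac{\ell D_t}{\Pi_t(\theta)}=\ell M_t(\theta)+\sum_{s=T}^{t-1}\frac{\alpha_s\,\ell e_s}{\Pi_{s+1}(\theta)} .$$
On $G$ the left side tends to zero. Step 2 and (5) with $(r,r')=(\lambda,\operatorname{Re}\theta)$ then give $|\ell M_\infty(\theta)|\le C\delta M^*$ on $G$. Using (6), with Hölder's inequality on $G^c$,
$$cv\le\|\ell M_\infty(\theta)\|_{3/2}\le C\delta v+C(2\delta)^{1/6}v .$$
This is false for small $\delta$. ∎

*Proof of Theorem 1.* If $\mu_t$ converges, so does $u_t$. By Lemma 1, $Q_t$ converges to a table $q$ with $q=u(q)$. This gives (1).

Entry $i=(x,m)$ is visited with limiting probability $p_i=\bar\mu(x,m)/K$. The mean update, divided by $\alpha_t$, converges in $C^1$ on bounded sets to $F_i(Q)=p_i(u_i-Q_i)$. Write $w_m=\sum_x\bar\mu(x,m)\in[\varepsilon,K]$. Differentiating gives
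$$\frac{\partial u(x,m)}{\partial Q(x',m')}=\frac{2(1-\varepsilon)}{\tau w_m}\,(x-y_m)(x'-y_m)\,\mu(x',m)\big(\mathbf 1_{m=m'}-\mu(x',m')\big).\tag{7}$$
At a table with $q=u(q)$, the bounds $p_i\ge(1-\varepsilon)\mu(x,m)/K$ and $2(1-\varepsilon)^2\ge1$ yield
$$\operatorname{tr}DF(q)=\sum_ip_i\frac{\partial u_i}{\partial Q_i}-1\ \ge\ \frac1{K^2\tau}\sum_{x,m}\Big[\mu(x,m)\big(1-\mu(x,m)\big)(x-y_m)\Big]^2-1 .$$
If (2) fails, the trace is positive, so some eigenvalue has positive real part.

Lemma 2 applies at such a $q$. Only the lower bound on the noise needs checking. An entry $i$ with $\ell_i\ne0$ is visited with probability at least $\varepsilon/K^2$. Given that visit and the past, $\ell\xi_t=b+\ell_i\eta_t$ for a constant $b$. Since $|b|\le\mathbb E|b+\ell_i\eta_t|$, the triangle inequality gives $\mathbb E|b+\ell_i\eta_t|\ge|\ell_i|\,\mathbb E|\eta_t|/2>0$.

Countably many of the balls from Lemma 2 cover all such $q$. Almost surely, therefore, none of these tables is the limit. ∎

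### A.2 Proof of Theorem 2

Since $\sum_xx=0$, Bayes' rule reads
$$(1-\varepsilon)\sum_x\mu(x,m)(x-y_m)=\varepsilon y_m.\tag{8}$$

We describe the positive side of a partition; the negative side is symmetric. Let $c_i$ be the mean of pool $i$, with $c_0=0$. Let $\beta_i+\frac12$ be the innermost state of pool $i+1$. Then $c_i=\beta_i-n_i/2$ and $c_{i+1}=\beta_i+n_{i+1}/2$, so
$$\frac{c_i+c_{i+1}}2=\beta_i+\frac{n_{i+1}-n_i}4.\tag{9}$$

**Part 1.** Take any sequence of parameters with $\varepsilon\to0$ and $\tau/\varepsilon^2\to0$, and policies satisfying (1) and (2). Pass to a subsequence on which $\mu$ and $y$ converge. By Theorem 1 and compactness, it suffices to show that the limit implements an admissible partition.

Let $S_m=\{x:\mu(x,m)\to1\}$. The exponent in (1) is affine in $x$, so $S_m$ is an interval. Its members eventually strictly prefer $y_m$ to the action of every other message. By (2),
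$$\big(\mu(x,m)-\mathbf 1_{x\in S_m}\big)(x-y_m)=o(\varepsilon).$$
Thus (8) becomes $\sum_{x\in S_m}(x-y_m)=\varepsilon y_m+o(\varepsilon)$, which gives
$$y_m\to0\ \text{ if }S_m=\emptyset,\qquad y_m=c-\frac{\varepsilon c}{n}+o(\varepsilon)\ \text{ if $S_m$ has size $n\ge1$ and mean $c$.}\tag{10}$$

Suppose $x\notin S_m$ but $\lim\mu(x,m)>0$. Then $y_m\to x$ by (2). A state outside an interval cannot be its mean, so (10) forces $S_m=\emptyset$ and $x=0$. Hence the sets $S_m$ cover all nonzero states, and state $0$ either lies in one of them or uses only messages with $S_m=\emptyset$.

If no $S_m$ is empty, all $K$ of them are singletons and we are done. Otherwise fix $m_0$ with $S_{m_0}=\emptyset$, so that $y_{m_0}\to0$.

No $S_m$ contains states of both signs. If one did, every real number between those states would strictly prefer $y_m$ to $y_{m_0}$, including $y_{m_0}$ itself. Nor can $0$ be an endpoint of a larger $S_m$, since it would prefer $m_0$. This is the first condition of admissibility.

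State $\beta_i+\frac12$ prefers its own action to the one converging to $c_i$, where for $i=0$ we use $m_0$. By (9), $n_{i+1}-n_i\le2$.

For $i\ge1$, state $\beta_i-\frac12$ also prefers its own action, so the midpoint of the two actions exceeds $\beta_i-\frac12$. By (10), that midpoint is strictly below (9). Hence $n_{i+1}-n_i>-2$. For $i=0$ this inequality is automatic. ∎

**Part 2.** Let $\mu^\circ$ be a canonical policy. Call $(x,m)$ *assigned* if $\mu^\circ(x,m)>0$. By (9), each state weakly prefers its own pool mean to the other means and to $0$. So $\mu^\circ$ is part of an equilibrium, with the prior as the belief after unused messages.

Let $u^\circ$ be the payoff table of $\mu^\circ$ under exploration $\varepsilon$. By (8), a pool's action is $c-\varepsilon c/n+O(\varepsilon^2)$, and the remaining messages induce $0$. Each midpoint (9) starts in $[\beta_i-\frac14,\beta_i+\frac12]$ and moves inward by an amount of exact order $\varepsilon$. Therefore, in each state $x$, the common payoff $V(x)$ of the assigned messages exceeds every other payoff by at least $\Delta=\kappa\varepsilon$.

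Define the convex sets
$$R(r)=\big\{Q:\ Q(x,m)\ge V(x)-r\text{ if assigned},\ \ Q(x,m)\le V(x)-\Delta+r\text{ otherwise}\big\},$$
so that $u^\circ\in R(0)$. On $R(\Delta/4)$, once $\tau_t\le2\tau$, each unassigned pair has softmax probability at most $\omega=e^{-\Delta/(4\tau)}$. Since $\varepsilon\ge\sqrt\tau$, this is smaller than every power of $\tau$. Such errors move the actions by $O(\omega/\varepsilon)$, however state $0$ divides its probability among its assigned messages. So there is a deterministic $T_0$, with $\alpha_{T_0}\le1$, such that
$$t\ge T_0,\ \ Q_t\in R(\Delta/4)\quad\Longrightarrow\quad\|u_t-u^\circ\|\le\tau^2\le\Delta/16.\tag{11}$$

*Reaching $R(\Delta/8)$ at a late time.* Take any $Q_0$ whose assigned entries are positive and whose other entries are below $-K^2$. These tables form an open subset of $R(0)$, and softmax maps it onto an open set of policies.

Let $m$ be the message of the highest pool. Consider the forced run in which every period visits $(-h,m)$, so that no other entry changes. In $\sum_xx\mu_t(x,m)$, state $h$ offsets state $-h$ up to $O(\omega)$. Hence $y_{t,m}\ge-O(\omega/\varepsilon)$ for large $t$. Since $V(-h)\ge-(h-\frac12)^2-o(1)$, we get
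$$u_t(-h,m)\le-h^2+o(1)\le V(-h)-\Delta .$$
Lemma 1 applies to this entry, so the forced run is eventually in $R(\Delta/8)$ almost surely. In the true run, each prescribed visit has conditional probability at least $\varepsilon/K^2$. Thus $\mathbb P(Q_T\in R(\Delta/8))>0$ for all large $T$.

*Staying.* For large $T$, (3) shows that with positive probability both $Q_T\in R(\Delta/8)$ and $\rho_T\le\Delta/16$. On this event, Lemma 1 and (11) give $Q_t\in R(\Delta/4)$ for all $t\ge T$, by induction.

*Converging.* On $R(\Delta/4)$ every derivative (7) is $O(\omega/(\tau\varepsilon^2))=o(1)$. Indeed, its softmax factor is $O(\omega)$ unless $x'=0$ and $(0,m)$ is assigned, and in that case $x'-y_m=O(\omega/\varepsilon)$. So $u$ is $\frac12$-Lipschitz there. By Lemma 1, $Q_t$ is bounded, whence $u_t-u(Q_t)\to0$, and
$$\limsup_{s,t\to\infty}\|Q_s-Q_t\|\le\limsup_{s,t\to\infty}\|u_s-u_t\|\le\tfrac12\limsup_{s,t\to\infty}\|Q_s-Q_t\| .$$
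Hence $Q_t$ converges, and by (11) its limit is within $\tau^2$ of $u^\circ$. The limiting policy is within $O(\tau+\omega)$ of $\mu^\circ$. ∎

### A.3 Proof of Theorem 3

**Part 3.** In an admissible partition,
$$n_{i+1}^2-n_i^2\le2(n_{i+1}+n_i)=4(c_{i+1}-c_i).$$
Summing gives $n_i^2\le n_0^2+4c_i$. Subtract one, multiply by $n_i$, and add over the pools on both sides:
$$\sum_{\text{pools}}(n^3-n)\le4\sum_x|x|-(1-n_0)K=\begin{cases}K^2-1,&K\text{ odd},\\ K^2-K,&K\text{ even}.\end{cases}$$
Thus $\nu(K)\le1/K$. For $K\ge4$, pooling only the two highest states is admissible, so $\nu(K)>0$.

**Part 2.** Apply Theorem 2(2) to a worst admissible partition.

**Part 1.** Theorem 2(1) and uniform continuity of $U$ give $U(\mu^*)\ge\underline U_K-\zeta$ for every $K$. It remains to remove $\zeta$. Call an index with $n_{i+1}=n_i+2$ a *jump*.

**Lemma 3.** *If $K\notin\{2,3,5,6,11\}$, every worst admissible partition has a jump.*

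*Proof.* Suppose a worst partition has none. Sort the sizes on one side so that $n_1\le\dots\le n_k$. The loss is unchanged, and all increments, including $n_1-n_0$, are now $0$ or $1$.

Decrease $n_1$ by one, deleting that pool if it empties, and increase $n_k$ by one. If $k\ge3$, or if $k=2$ and $n_1=n_2$, the result is admissible and has strictly larger loss by convexity. The remaining possibilities for $(n_0;n_1,\dots,n_k)$ are
$$(0;1),\quad(1;1),\quad(1;2),\quad(0;1,2),\quad(1;2,3),\quad(1;1,2).$$
The first five have $K=2,3,5,6,11$. The last has smaller loss than $(1;3)$. ∎

Let $K$ be as in Lemma 3, and suppose the exact bound fails for arbitrarily small parameters. Then there is a sequence of policies satisfying (1) and (2) with $U(\mu)<\underline U_K$. By A.2, a subsequence converges to a policy implementing an admissible partition. This partition must be a worst one, so it has a jump. Let $\Lambda_0$ be its loss.

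Put $\bar y_m=\lim y_m$ and $s_m=\sum_x\mu(x,m)(x-\bar y_m)$. Completing the square gives
$$\Lambda(\mu)=\sum_{x,m}\mu(x,m)(x-\bar y_m)^2-\sum_m\frac{s_m^2}{\sum_x\mu(x,m)}.\tag{12}$$
By (1), $\mu(x,m)=O(e^{-\kappa/\tau})$ unless $\bar y_m$ is a limit action nearest to $x$. So the first sum is $\Lambda_0+O(e^{-\kappa/\tau})$.

Take the outermost jump on a side that has one, say the positive side. Let $m$ be the message of the larger pool and $a$ its innermost state. By (9), $\bar y_m$ is the unique nearest action for the other states of this pool, and it is not a nearest action for any state outside the pool. Therefore
$$s_m=\big(1-\mu(a,m)\big)(\bar y_m-a)+O(e^{-\kappa/\tau}),\qquad \bar y_m-a\ge\tfrac12 .$$
In the limit, state $a$ is indifferent between $m$ and another message. So (1) gives $1-\mu(a,m)\ge e^{-o(1)/\tau}$. Consequently,
$$\Lambda(\mu)\le\Lambda_0+O(e^{-\kappa/\tau})-e^{-o(1)/\tau}<\Lambda_0$$
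far enough along the sequence. This contradicts $U(\mu)<\underline U_K$ and completes the proof. ∎

## Appendix B. The Five Exceptional Grids

When $K=2$, either all on-path actions of an equilibrium coincide, or the two states choose the lowest and highest of them and so separate. Equilibrium welfare is therefore $0$ or $1$.

We now show that, on each exceptional grid and for small parameters, learning converges with positive probability to a policy $\mu$ with $U(\mu)<\underline U_K$. Any exact floor that does not depend on the parameters must then lie below $\underline U_K$. By Theorem 3(1), convergent runs cannot approach such a floor.

For $K=2,3$, only full revelation is admissible, so $\underline U_K=1$. The limit given by Theorem 2(2) has full support and hence smaller welfare.

For $K=5,6,11$, admissible pools have size at most $2,2,3$ respectively. So $(2,1,2)$, $(2,1,1,2)$ and $(3,2,1,2,3)$ are worst partitions. Let $\Lambda_0$ be the loss of the partition and $\mu$ a limit given by Theorem 2(2).

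For $K=5,11$, let $\gamma>0$ be the total mass of $\mu$ on unassigned pairs, so that $\gamma=o(1)$. No state is indifferent between distinct limit actions, so the first sum in (12) is at least $\Lambda_0+\kappa\gamma$. Every message has mass bounded away from zero and $s_m=O(\gamma)$, so the second sum is $O(\gamma^2)$. Hence $\Lambda(\mu)>\Lambda_0$.

For $K=6$ we have $\Lambda_0=1$. A message that two adjacent states each send with probability at least $r$ contributes at least $r/2$ to $\Lambda$. By (1), each of the two outer messages has $r\ge1-e^{-(3/4-o(1))/\tau}$. An unused message has $r\ge e^{-(1/4+o(1))/\tau}$, from the states $\pm\frac12$. These contributions sum to more than $1$. ∎

## Appendix C. Generalization to Visit-Count Step Sizes

Suppose entry $i$ is updated with step $\alpha_{k_t(i)}$, where $k_t(i)$ counts its earlier visits and $\alpha_n=(n+1)^{-a}$ with $\frac12<a\le1$. Theorems 2 and 3 continue to hold. The proofs need three changes.

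First, every entry is visited infinitely often, so Lemma 1 still holds. The sum in (3) becomes $\sum_i\sum_{n\ge k_T(i)}\alpha_n^2$.

Second, put $f_t=(k_t+1)/(t+1)$ and $p_t=\bar\mu_t/K$. The pair $(Q_t,f_t)$ is a Markov chain of the form in Lemma 2, with steps $\alpha_t$ and entrywise drift
$$\Big(f^{-a}p_t\,(u_t-Q),\ \ \frac{p_t-f}{(t+2)\alpha_t}\Big).$$
On a convergent run, $f_t\to p$ by the martingale strong law. At the limit, the first component has zero derivative in $f$. So the left eigenvectors of the block $\operatorname{diag}(p^{1-a})(Du-I)$, padded with zeros, are left eigenvectors of the full Jacobian. The trace of this block is at least $\sum_ip_i\,\partial u_i/\partial Q_i-K^2$. Lemma 2 then gives (2) with $K^2\sqrt\tau$ on the right, which is still $o(\varepsilon)$.

Third, after reaching $R(\Delta/8)$ at a time $T\ge T_0$, prescribe many further visits to every entry. Require $\eta_t\ge0$ at assigned entries and $\eta_t\le0$ at the others. This event has positive probability, and by (11) it keeps the table in $R(\Delta/8)$. It makes the new bound in (3) as small as we wish, and the rest of the proof is unchanged. ∎
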